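\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Mixed operators with measurable coefficients]
{Mixed order operators with measurable coefficients:\\
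the Krylov--Safonov and Evans--Krylov theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35B65, 35R11, 35R05, 35J70, 35D40}
\keywords{Operators of mixed order, measurable coefficients,
weak Harnack inequality, H\"older regularity, Bellman equations}

\begin{abstract}
We consider sums of local and nonlocal operators in non-divergence form,
each of which has its own order and acts along its own subspace.
For bounded measurable coefficients, with arbitrary orders and ellipticity
ratio, we prove a weak Harnack inequality and an interior H\"older estimate.
We then show that the associated Bellman equations have classical solutions.
The results cover, in particular, equations which are of second order in
some variables and nonlocal, with a rough kernel, in the others.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about elliptic equations whose order depends on the direction.
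In these equations no single term need be elliptic in all the variables, and
any regularity has to come from the joint action of terms of different orders.
Our aim is to prove that this happens even if the coefficients are only measurable.

Two examples should be kept in mind. The first is the operator
\begin{equation}\label{EX1}
\operatorname{tr}\big(A(x,y)D^2_xu\big)
+\int_{\R^m}\big(u(x,y+z)+u(x,y-z)-2u(x,y)\big)\frac{k(x,y,z)}{|z|^{m+2s_0}}\dd z,
\end{equation}
which is local in $x\in\R^n$ and nonlocal in $y\in\R^m$. Here $s_0\in(0,1)$,
$\lambda I\le A\le\Lambda I$ and $\lambda\le k\le\Lambda$, for some
$0<\lambda\le\Lambda$. The second is
\begin{equation}\label{EX2}
-\sum_{j=1}^n a_j(x)\,(-\partial^2_{x_j})^{s_j}u,
\qquad s_j\in(0,1],\quad \lambda\le a_j\le\Lambda .
\end{equation}

To treat both at once, we write $X=(x,y)\in\R^n\times\R^m=\RN$. We fix
exponents $s_0\in(0,1)$ and $s_1,\dots,s_J\in(0,1]$, and nontrivial linear
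subspaces $V_1,\dots,V_J$ of $\R^n$ such that
\begin{equation}\label{SPAN}
V_1+\dots+V_J=\R^n .
\end{equation}
The subspaces are allowed to overlap. Setting
$\delta^2_hu(X):=u(X+h)+u(X-h)-2u(X)$, we study
\begin{equation}\label{OP}
Lu(X):=-\sum_{j=1}^J a_j(X)\,(-\Delta_{V_j})^{s_j}u(X)
+\int_{\R^m}\delta^2_{(0,z)}u(X)\,\frac{k(X,z)}{|z|^{m+2s_0}}\dd z,
\end{equation}
where $\Delta_{V_j}$ is the Laplacian along $V_j$, and $a_j$ and $k$ are
measurable with values in $[\lambda,\Lambda]$. This class contains
\eqref{EX1} and \eqref{EX2}, see Remark~\ref{REM}. Condition \eqref{SPAN} is
necessary for regularity: if $e\in\R^n$ is orthogonal to every $V_j$, then $L$
annihilates all functions of $x\cdot e$.

Such operators describe systems driven by several sources of noise, some
Gaussian and some with jumps, whose intensities depend on the state. If the
intensities are chosen by a controller, they typically switch between their
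extreme values. For this reason, the nonlinear theory calls for estimates that
do not involve the continuity of the coefficients.
\medskip

For second order equations, such estimates are due to Krylov and
Safonov~\cite{KS}, and they lead to the theorem of Evans~\cite{Ev} and
Krylov~\cite{Kr} on concave equations. Their nonlocal counterparts are known
for kernels comparable to that of the fractional Laplacian
(see~\cite{BL,Si06,CS09,CS11,Se}). H\"older estimates are also known for
anisotropic kernels with a positive density in the whole space
(see~\cite{CLU}) and for operators whose local part is uniformly elliptic in
all the variables (see~\cite{Mou}). In all these cases one term is elliptic by
itself.

Equations like \eqref{EX1} were studied by Barles, Chasseigne, Ciomaga and
Imbert~\cite{BCCI}, who called them mixed integro-differential equations. They
obtained H\"older and Lipschitz estimates by the Ishii--Lions method, which
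requires continuous coefficients; see also~\cite{FV} for constant coefficients.
As for \eqref{EX2}, with all $s_j<1$, H\"older estimates were proved by Bass
and Chen~\cite{BC} for equal orders and by Chaker~\cite{Ch} for different
orders. These two papers also allow the jump directions to vary, but they assume
that the coefficients are continuous. Chaker and Kassmann~\cite{CK} treated
measurable coefficients for the corresponding operators in divergence form.

Very recently, an entropy method has produced estimates of
Aleksandrov--Bakelman--Pucci (ABP) type for kinetic equations. It appears in
Hao and Zhang~\cite{HZ1} and in Loher, Mooney, Mouhot, Niebel, Silvestre and
Zhu~\cite{LMM}, who attribute their proof to the AI system GPT-6 Astra. Hao and
Zhang~\cite{HZ2} extended the method to kinetic jump processes with possibly
singular L\'evy measures, and announced H\"older estimates in that setting.
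There the jumps have a single order and the kernel is asymptotically
homogeneous at the origin. A restriction of the latter kind is unavoidable,
since Jiang and Xu~\cite{JX} showed that the ABP estimate fails for kernels as
rough as the one in \eqref{EX1}. To the best of our knowledge, the H\"older
estimate with measurable coefficients was open for \eqref{EX1}, and for
\eqref{EX2} with different orders.
\medskip

We now present our results. They are of two kinds: estimates for measurable
coefficients, and classical solvability of Bellman equations.

We denote by $\MM^+u$ and $\MM^-u$ the supremum and the infimum of $Lu$ over
all the operators in \eqref{OP}. Inequalities involving them are meant in the
viscosity sense, see Definition~\ref{VISC}. A constant is \emph{universal} if
it depends only on $N$, $J$, $s_0,\dots,s_J$, $\lambda$ and $\Lambda$. The
first result applies, in particular, to solutions of $Lu=f$ with $|f|\le C_0$.

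\begin{theorem}\label{THM-H}
Let $u\in C_b(\RN)$ satisfy $\MM^+u\ge-C_0$ and $\MM^-u\le C_0$ in $B_1$, with
$C_0\ge0$. Then
$$\|u\|_{C^{\bar\beta}(B_{1/2})}\le C\big(\|u\|_{L^\infty(\RN)}+C_0\big),$$
where $\bar\beta>0$ is universal, and $C$ depends in addition only on
$V_1,\dots,V_J$. Furthermore, if the two inequalities hold in $\RN$ with
$C_0=0$, then $u$ is constant.
\end{theorem}

The Harnack inequality can fail for \eqref{EX2} even with constant
coefficients, see~\cite{BC}. Its weak form, however, holds at every scale. To
state it, let $\Pi_j$ be the orthogonal projection of $\RN$ onto
$V_j\times\{0\}$, let $\Pi_0$ be the one onto $\{0\}\times\R^m$, and consider
the ellipsoids
\begin{equation}\label{QR}
Q_r:=\Big(\sum_{j=0}^J r^{2/s_j}\,\Pi_j\Big)^{1/2}B_1 .
\end{equation}

\begin{theorem}\label{THM-W}
There exist universal constants $R_0>1$, $\e_0>0$ and $C$ with the following
property. Let $r>0$ and $C_0\ge0$, and let $u\in C_b(\RN)$ be nonnegative and
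satisfy $\MM^-u\le C_0$ in $Q_{R_0r}$. Then, for every $t>0$,
$$\big|\{u>t\}\cap Q_r\big|\le C\,|Q_r|\,
\bigg(\frac{\inf_{Q_r}u+r^2C_0}{t}\bigg)^{\e_0}.$$
\end{theorem}

We next turn to Bellman equations. The sets $Q_r$ are the balls of a
translation invariant distance, and we write $\CC^\alpha$ for the corresponding
spaces of bounded H\"older functions. With $s_*:=\min_j s_j$, one has
$C^\alpha\subseteq\CC^\alpha\subseteq C^{s_*\alpha}$. Let $\mathfrak L$ be the
set of the operators \eqref{OP} for which $a_j$ and $k$ do not depend on $X$.
Let $\mathfrak L_0$ be defined in the same way, with $[0,1]$ in place of
$[\lambda,\Lambda]$. For an arbitrary nonempty set of indices $\gamma$, we put
\begin{equation}\label{BELL}
\II u:=\inf_\gamma\big(L_\gamma u+f_\gamma\big),\qquad
\text{where } L_\gamma\in\mathfrak L\text{ and }
\|f_\gamma\|_{\CC^\alpha(\RN)}\le C_0 .
\end{equation}

\begin{theorem}\label{THM-EK}
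There exists a universal $\alpha_0>0$ such that the following holds for every
$\alpha\in(0,\alpha_0]$. Let $u\in\CC^\alpha(\RN)$ be a viscosity solution of
$\II u=0$ in $Q_1$. Then, for every $L\in\mathfrak L_0$, the function $Lu$ is
classically defined in $Q_{1/2}$ and
$$\|Lu\|_{\CC^\alpha(Q_{1/2})}\le C\big(\|u\|_{\CC^\alpha(\RN)}+C_0\big),$$
where $C$ depends only on $\alpha$ and on universal constants. Moreover,
$\II u=0$ pointwise in $Q_{1/2}$.
\end{theorem}

For the operators \eqref{EX1}, this says that the whole Hessian $D^2_xu$ and
all the nonlocal terms are H\"older continuous. A global H\"older assumption
on $u$ is already needed for rough kernels of a single order, see~\cite{Se}.
Along the way we also obtain an existence result.

\begin{theorem}\label{THM-EX}
Let $\alpha\in(0,\alpha_0]$ and $\mu>0$. Then the equation $\II u=\mu u$ in
$\RN$ has exactly one viscosity solution in $C_b(\RN)$. This solution is
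classical, and $Lu\in\CC^\alpha(\RN)$ for every $L\in\mathfrak L_0$.
\end{theorem}

We do not claim that the constants stay bounded as an exponent $s_j<1$
approaches $1$.
\medskip

Let us describe the main difficulty. One has to show that a nonnegative
supersolution which is small at one point is bounded on a set of substantial
measure. There are two known ways to do so. The first is an ABP estimate, which
is not available here because of the rough kernel. The second, due to
Silvestre~\cite{Si06}, is to touch the supersolution from below and to read a
bound for its integral from the equation at the contact point. In our setting
this only controls $u$ on a null set, such as a slice $\{x_0\}\times\R^m$.

We therefore steer the contact point. If the slices on which $u$ is controlled
formed a set $F$ of small measure, we could add to the barrier a bounded
corrector $w(x)$ which is a very strict subsolution on $F$. The contact would
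then occur outside $F$, and would produce a controlled slice there, which is
absurd. As $w$ does not depend on $y$, the rough kernel plays no role in its
construction. We obtain $w$ by duality from an entropy bound, for which we adapt
the method of~\cite{HZ1,LMM,HZ2} to generators of different orders.

Since the operators need not be invariant under any group of dilations, we
prove all the estimates uniformly in a family of operators which is closed under
rescaling. The a priori estimate behind Theorem~\ref{THM-EK} follows the
strategy of~\cite{CS11,Se}, namely the comparison of the positive and negative
parts of the increments of a nonlocal Hessian. We pass from it to viscosity
solutions by means of a resolvent approximation.
\medskip

The paper is arranged as follows. Section~\ref{S2} sets up the geometry and the
notion of solution. Section~\ref{S3} contains the barriers and the proof of
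Theorem~\ref{THM-W}. In Section~\ref{S4} we prove Theorems~\ref{THM-H},
\ref{THM-EX} and~\ref{THM-EK}, in this order.

\section{Scaling and viscosity solutions}\label{S2}

Throughout, $n,m\ge1$, and $C$ denotes a universal constant which may change
from line to line.

We call \emph{frame} a family of injective linear maps
$\sigma_j:\R^{n_j}\to\RN$, $0\le j\le J$, such that $n_0=m$,
$\sigma_0z=(0,z)$, and the ranges of $\sigma_1,\dots,\sigma_J$ span
$\R^n\times\{0\}$. For $j\ge1$, let $A_ju(X)$ be the value at $z=0$ of
$-(-\Delta_z)^{s_j}[u(X+\sigma_jz)]$. Thus
$$A_ju=\operatorname{tr}(\sigma_j^TD^2u\,\sigma_j)\quad\text{if }s_j=1,\qquad
A_ju=c_j\int_{\R^{n_j}}\frac{\delta^2_{\sigma_jz}u}{|z|^{n_j+2s_j}}\dd z
\quad\text{if }s_j<1,$$
with $c_j=c(n_j,s_j)>0$. We define $L$, $\MM^\pm$, $\mathfrak L$ and
$\mathfrak L_0$ as before, with $A_j$ in place of $-(-\Delta_{V_j})^{s_j}$, and
we set
$$G_r:=\sum_{j=0}^Jr^{2/s_j}\sigma_j\sigma_j^T,\qquad
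Q_r:=G_r^{1/2}B_1,\qquad Q_r(X):=X+Q_r .$$
If each $\sigma_j$, $j\ge1$, is an isometry onto $V_j\times\{0\}$, we recover
\eqref{OP} and \eqref{QR}.

For $t\ge1$ we have $t^2G_r\le G_{tr}\le t^{2/s_*}G_r$, whence
\begin{equation}\label{DOUB}
t\,Q_r\subseteq Q_{tr}\subseteq t^{1/s_*}Q_r .
\end{equation}
The first inclusion and convexity give $Q_r+Q_\rho\subseteq Q_{r+\rho}$.
Therefore $d(X):=\inf\{r>0:X\in Q_r\}$ defines a distance $d(X-X')$, whose open
balls are the sets $Q_r(X)$. Since $r^{2/s_j}\sigma_j\sigma_j^T\le G_r$,
\begin{equation}\label{DSIG}
d(\sigma_jz)\le|z|^{s_j}.
\end{equation}
For $\alpha\in[0,1]$ we put
$$[g]_\alpha:=\sup_{X\ne X'}\frac{|g(X)-g(X')|}{d(X-X')^\alpha}
\qquad\text{and}\qquad
\|g\|_\alpha:=\|g\|_{\CC^\alpha(\RN)}:=\|g\|_\infty+[g]_\alpha .$$

A frame is \emph{normalized} if $G_1=I$. In this case $Q_1=B_1$ and
\begin{equation}\label{NORM}
\sum_{j=0}^J|\sigma_j^TX|^2=|X|^2,\qquad |\sigma_jz|\le|z|,\qquad
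|X|\le d(X)\le|X|^{s_*}\ \text{ for }|X|\le1 .
\end{equation}
Given any frame and any ball $Q_r(X_0)$, we can \emph{rescale} by setting
$$\tilde u(X):=u(X_0+G_r^{1/2}X)\qquad\text{and}\qquad
\tilde\sigma_j:=r^{1/s_j}G_r^{-1/2}\sigma_j .$$
As $G_r$ is block diagonal, $\tilde\sigma_0=\sigma_0$, and $(\tilde\sigma_j)$
is a normalized frame. This change of variables divides distances by $r$,
multiplies the operators by $r^2$, and preserves the bounds on the coefficients.
\emph{Hence it suffices to prove the estimates for normalized frames, with
constants independent of the frame.} From now on the frame is normalized, unless
we state otherwise.

\begin{definition}\label{VISC}
Let $\Omega$ be open, $f\in C(\Omega)$ and $u\in C_b(\RN)$. We say that
$\MM^-u\le f$ in $\Omega$ if the following holds. Whenever a $C^2$ function
$\varphi$ touches $u$ from below at $X_0\in\Omega$ in a neighborhood $U$ of
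$X_0$, the function $v$ equal to $\varphi$ in $U$ and to $u$ elsewhere satisfies
$\MM^-v(X_0)\le f(X_0)$. The inequality $\II u\le f$ is defined likewise, and
the reverse inequalities, for $\MM^+$ and $\II$, by touching from above.
\end{definition}

This is the definition of~\cite{CS09}, and we shall use its standard
consequences. The inequalities are stable under uniform convergence of $u$ and
$f$. If $\MM^-u\le f$ and $w\in C^2_b(\RN)$, then
$\MM^-(u+w)\le f+\MM^+w$. Adding to $u$ a function $h\in C_b(\RN)$ which
vanishes within Euclidean distance $\rho\le1$ of $\Omega$ changes the right hand
side by at most $C\rho^{-2}\|h\|_\infty$. Finally, if $\II u=0$ in $\Omega$ and
$w\in C^2_b(\RN)$, then
\begin{equation}\label{DIFF}
\MM^-(w-u)\le\II w\le\MM^+(w-u)\qquad\text{in }\Omega .
\end{equation}

\begin{remark}\label{REM}
By the Motzkin--Wasow lemma (see~\cite[Lemma 17.13]{GT}), there are finitely
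many unit vectors $\theta_j$ and constants $0<\lambda'\le\Lambda'$, depending
only on $n,\lambda,\Lambda$, such that every symmetric matrix with
$\lambda I\le A\le\Lambda I$ equals $\sum_ja_j\,\theta_j\otimes\theta_j$ for
some $a_j\in[\lambda',\Lambda']$. The $\theta_j$ can be chosen to include the
vectors $e_i$ and $(e_i\pm e_l)/\sqrt2$. Thus \eqref{EX1} has the form
\eqref{OP}, with $V_j=\R\theta_j$ and $s_j=1$, and the derivatives
$\partial^2_{\theta_j}u$ determine $D^2_xu$. Operators without the variable $y$,
such as \eqref{EX2}, are covered by regarding $u$ as a function of one more
variable, on which it does not depend.
\end{remark}

The role of the Hessian will be played by
$$\DD u(X):=\big(A_1u(X),\dots,A_Ju(X),\ z\mapsto\delta^2_{(0,z)}u(X)\big)
\in\mathbb E:=\R^J\times L^1\big(\R^m;|z|^{-m-2s_0}\dd z\big).$$
We view $\mathbb E$ as an $L^1$ space, with the counting measure on the first
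$J$ components, and we denote its norm by $|\cdot|$. Every operator in
$\mathfrak L$ or $\mathfrak L_0$ is a bounded functional on $\mathbb E$, and
$Lu=\langle L,\DD u\rangle$. Let $L_0\in\mathfrak L_0$ be the operator with all
coefficients equal to $1$. For $\xi=\xi_+-\xi_-\in\mathbb E$,
\begin{equation}\label{LATT}
\sup_{L\in\mathfrak L_0}\langle L,\xi\rangle=|\xi_+|,\qquad
\langle L_0,\xi\rangle=|\xi_+|-|\xi_-|,\qquad
\inf_{L\in\mathfrak L}\langle L,\xi\rangle=\lambda|\xi_+|-\Lambda|\xi_-|.
\end{equation}

Fix a smooth probability density with compact support in $B_1$, let $\zeta_r$
be its image under $G_r^{1/2}$, and put $g_r:=g*\zeta_r$. For bounded $g$ and
$\alpha\in[0,1]$,
\begin{equation}\label{MOLL}
\|g-g_r\|_\infty\le r^\alpha[g]_\alpha\qquad\text{and}\qquad
\|\DD g_r\|_\infty\le Cr^{\alpha-2}[g]_\alpha .
\end{equation}
Indeed, by rescaling we may take $r=1$. Then $|D^2g_1|\le C[g]_\alpha$, and
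$|\delta^2_{\sigma_jz}g_1|\le C[g]_\alpha\min\{|z|^2,|z|^{s_j}\}$ by
\eqref{DSIG}.

Each $L\in\mathfrak L_0$ generates a semigroup $e^{tL}$ of convolutions with
probability measures. From \eqref{MOLL} with $r=\sqrt t$ we get
\begin{equation}\label{SEMI}
\|e^{tL}g-g\|_\infty\le2\|g-g_r\|_\infty+t\|Lg_r\|_\infty
\le Ct^{\alpha/2}[g]_\alpha .
\end{equation}
The kernel of $e^{L_0}$ is the law of $\sum_j\sigma_jZ_j$, where the $Z_j$ are
independent isotropic stable or Gaussian vectors, whose densities have
integrable gradients. Writing a unit vector as
$e=\sum_j\sigma_j(\sigma_j^Te)$ and integrating by parts in each $Z_j$, we find
$\|\partial_e\,e^{L_0}g\|_\infty\le C\|g\|_\infty$. By \eqref{NORM} and
rescaling,
\begin{equation}\label{GRAD}
[e^{tL_0}g]_1\le Ct^{-1/2}\|g\|_\infty\qquad\text{for all }t>0 .
\end{equation}

\section{Barriers and the weak Harnack inequality}\label{S3}

\subsection{Construction of the corrector}
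In this subsection all functions depend only on $x\in\R^n$. Let $p_t$ be the
kernel of the semigroup generated by $A_1+\dots+A_J$ on $\R^n$. By
\eqref{NORM}, the symbol satisfies
$\sum_{j\ge1}|\sigma_j^T\omega|^{2s_j}\ge|\omega|^{2s_*}/C$ for
$|\omega|\ge1$. Hence $p_t$ is a smooth, even probability density, with
\begin{equation}\label{ULTRA}
\|p_t\|_\infty\le Ct^{-n/(2s_*)}\qquad\text{for }t\in(0,1].
\end{equation}
The argument leading to \eqref{GRAD} gives $\nabla p_t\in L^1$. By the semigroup
property, all the derivatives of $p_t$ belong to $L^1\cap L^\infty$. This
justifies the computations below.

The next lemma uses the entropy method of~\cite{HZ1,LMM}. The two-point
inequality in its proof is a logarithmic version of~\cite[Lemma 2.1]{HZ2}.

\begin{lemma}\label{ENT}
Let $K\ge1$, let $\nu$ be a probability measure on $\R^n$, and let
$a_j:\R^n\to[\lambda,\Lambda]$ be Borel functions such that
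\begin{equation}\label{ADJ}
\int\sum_{j=1}^Ja_j\,A_jw\dd\nu\le K\|w\|_\infty
\qquad\text{for all }w\in C_b^\infty(\R^n).
\end{equation}
Then $\nu(U)\le T|U|+CK/\log T$ for every open set $U$ and every $T>1$.
\end{lemma}

\begin{proof}
Let $\EE_j(f,g):=-\int fA_jg\dd x$. If $s_j=1$, this equals
$\int\sigma_j^T\nabla f\cdot\sigma_j^T\nabla g\dd x$. If $s_j<1$, then
$$\EE_j(f,g)=c_j\iint\frac{(f-\bar f)(g-\bar g)}{|z|^{n_j+2s_j}}\dd z\dd x,$$
where a bar denotes evaluation at $x+\sigma_jz$. For $t\in(0,1]$ we define
$$\rho:=1+p_t*\nu,\qquad f_j:=p_t*\big((a_j-\lambda)\nu\big),\qquad
q_j:=f_j/\rho\in[0,\Lambda],$$
and
$$H(t):=\int\rho\log\rho\dd x,\qquad
W_j(t):=\int\frac{f_j^2}{\rho}\dd x\in[0,\Lambda^2].$$
Both $\rho$ and $f_j$ solve $\partial_t=\sum_iA_i$. Consequently,
$$-H'=\sum_{i=1}^J\EE_i(\rho,\log\rho)\qquad\text{and}\qquad
-W_j'=\sum_{i=1}^J\Big(2\EE_i(q_j,q_j\rho)-\EE_i(q_j^2,\rho)\Big).$$
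Writing $q=q_j$, the integrand of the $i$-th term in the last sum is
$2\rho|\sigma_i^T\nabla q|^2$ if $s_i=1$, and
$$2(q-\bar q)(q\rho-\bar q\bar\rho)-(q^2-\bar q^2)(\rho-\bar\rho)
=(\rho+\bar\rho)(q-\bar q)^2$$
if $s_i<1$. All these terms are nonnegative, so $-W_j'$ is at least the one with
$i=j$.

We claim that
\begin{equation}\label{CROSS}
\EE_j(f_j,\log\rho)\ge-\frac\lambda2\,\EE_j(\rho,\log\rho)+\frac1{2\lambda}W_j' .
\end{equation}
Let first $s_j<1$. By symmetry we may suppose that
$\ell:=\log\rho-\log\bar\rho\ge0$. Since $q\ge0$ and
$\bar\rho\,\ell\le\rho-\bar\rho$,
$$(q\rho-\bar q\bar\rho)\,\ell\ge\bar\rho\,(q-\bar q)\,\ell
\ge-\frac\lambda2(\rho-\bar\rho)\,\ell-\frac1{2\lambda}\bar\rho\,(q-\bar q)^2,$$
and \eqref{CROSS} follows by integration. If $s_j=1$, we use instead
$$\sigma_j^T\nabla(q\rho)\cdot\sigma_j^T\nabla\log\rho
\ge\sigma_j^T\nabla q\cdot\sigma_j^T\nabla\rho
\ge-\frac\lambda2\,\frac{|\sigma_j^T\nabla\rho|^2}{\rho}
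-\frac1{2\lambda}\,\rho\,|\sigma_j^T\nabla q|^2 .$$

Now we take $w:=-p_t*\log\rho$ in \eqref{ADJ}. Since $A_j$ commutes with
convolutions and $p_t*(a_j\nu)=\lambda(\rho-1)+f_j$, we obtain, in view of
\eqref{ULTRA},
$$\sum_{j=1}^J\Big(\lambda\,\EE_j(\rho,\log\rho)+\EE_j(f_j,\log\rho)\Big)
\le K\|\log\rho\|_\infty\le CK\big(1+|\log t|\big).$$
Together with \eqref{CROSS}, this gives
$$-H'\le-\frac1{\lambda^2}\sum_{j=1}^JW_j'+CK\big(1+|\log t|\big).$$
We integrate over $(t,1)$ and note that $H(1)\le1+\|p_1\|_\infty\le C$. The
result is that $H(t)\le CK$ for all $t\in(0,1]$. Splitting $U$ according to
whether $\rho\le T$ or not, we deduce that
$$\int_Up_t*\nu\dd x\le T|U|+\frac{CK}{\log T}.$$
Since $p_t*\nu$ converges weakly to $\nu$ as $t\to0$ and $U$ is open, the proof
is complete.
\end{proof}

By duality, Lemma~\ref{ENT} produces the corrector.

\begin{corollary}\label{CORR}
For every $K\ge1$ there exists $\eta>0$, depending only on $K$ and on universal
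constants, with the following property. If $F\subset\R^n$ is compact,
$|F|<\eta$ and $R>0$, then there is $w\in C_b^\infty(\R^n)$ such that
$$\|w\|_\infty\le1\qquad\text{and}\qquad
\MM^-w\ge K\mathbf 1_F-1\quad\text{for }|x|\le R.$$
\end{corollary}

\begin{proof}
Choose $T$ such that $CK/\log T\le1/(2K)$, with $C$ as in Lemma~\ref{ENT}, and
put $\eta:=1/(2KT)$. Take an open set $U\supseteq F$ with $|U|<\eta$ and a
continuous $g$ with $\mathbf 1_F\le g\le\mathbf 1_U$. On the compact set
$Y:=\{|x|\le R\}\times[\lambda,\Lambda]^J$ consider the continuous functions
$$\Psi_w(x,b):=\sum_{j=1}^Jb_jA_jw(x)-Kg(x)+1,\qquad
w\in C_b^\infty(\R^n),\quad\|w\|_\infty\le1 .$$
They form a convex set, and it is enough to show that one of them is strictly
positive.

If this is not so, the Hahn--Banach theorem separates this set from the open
cone of strictly positive functions. Thus there is a probability measure $\pi$
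on $Y$ with $\int\Psi_w\dd\pi\le0$ for all $w$ as above. Let $\nu$ be the
$x$-marginal of $\pi$, and let $a_j(x)\in[\lambda,\Lambda]$ be the conditional
mean of $b_j$ given $x$. Then
$$\int\sum_{j=1}^Ja_jA_jw\dd\nu\le K\int g\dd\nu-1
\qquad\text{whenever }\|w\|_\infty\le1 .$$
The choice $w=0$ gives $\nu(U)\ge1/K$. On the other hand \eqref{ADJ} holds, so
that $\nu(U)<1/K$ by Lemma~\ref{ENT}. This is a contradiction.
\end{proof}

\subsection{The measure estimate and proof of Theorem~\ref{THM-W}}
We set $R:=5^{1/s_*}$, so that $Q_5\subseteq B_R$ and
$B_{R+1}\subseteq Q_{R+1}$ by \eqref{DOUB}. The corrector will be added to the
following radial barrier.

\begin{lemma}\label{BARR}
There exists $\Phi\in C_b^\infty(\RN)$, with $\|\Phi\|_{C^2(\RN)}\le C$, such that
$$\Phi\ge3\ \text{ in }B_R,\qquad \Phi\le-3\ \text{ in }\RN\setminus B_{R+1},\qquad
\MM^-\Phi\ge3\ \text{ in }B_{R+1}\setminus B_{1/2}.$$
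\end{lemma}

\begin{proof}
Let $\phi(X):=e^{-p|X|^2}$, with $p\ge1$. We have
$$\delta_h^2\phi(X)=2\phi(X)\big(e^{-p|h|^2}\cosh(2pX\cdot h)-1\big)
\ge-2\phi(X)\min\{1,p|h|^2\},$$
and $A_j\phi\ge(4p^2|\sigma_j^TX|^2-Cp)\phi$ if $s_j=1$. Hence the negative
contributions to $\MM^-\phi$ add up to at most $Cp\,\phi$ in absolute value.

Let $|X|\ge1/2$. By \eqref{NORM}, there is $j\in\{0,\dots,J\}$ with
$|\sigma_j^TX|\ge c:=(2\sqrt{J+1})^{-1}$. If $s_j=1$, the $j$-th term gives a
positive contribution of at least $4\lambda c^2p^2\phi$. If $s_j<1$, let $e$ be
the unit vector in the direction of $\sigma_j^TX$. For $|z-ce|<c/2$,
$$2X\cdot\sigma_jz-|\sigma_jz|^2\ge2c\,e\cdot z-|z|^2=c^2-|z-ce|^2\ge3c^2/4,$$
and therefore $\delta^2_{\sigma_jz}\phi(X)\ge(e^{3pc^2/4}-2)\phi(X)$. In both
cases $\MM^-\phi(X)\ge\phi(X)$, provided that $p$ is a large universal constant.
We conclude by taking $\Phi:=\Theta\,(\phi-e^{-p(R+1)^2})-3$, with $\Theta$ large.
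\end{proof}

We can now prove the key estimate.

\begin{proposition}\label{MEAS}
There exist universal constants $M>1$ and $\mu_0>0$ such that, if
$u\in C_b(\RN)$ is nonnegative, $\MM^-u\le1$ in $Q_{R+1}$ and
$\inf_{Q_5}u\le1$, then
$$\big|\{u\le M\}\cap Q_1\big|\ge\mu_0|Q_1| .$$
\end{proposition}

\begin{proof}
Let $K\ge1$ and $M_1$ be universal constants, to be fixed below, and consider
the compact set
$$F:=\bigg\{x\in\R^n:\ |x|\le\frac12\ \text{ and }
\int_{|y|<1/2}u(x,y)\dd y\le M_1\bigg\}.$$
We claim that $|F|\ge\eta$, with $\eta$ as in Corollary~\ref{CORR}. The
proposition then follows from Chebyshev's inequality on each slice, since
$F\times\{|y|<1/2\}\subset Q_1$.

Assume that $|F|<\eta$. Let $w$ be given by Corollary~\ref{CORR} for the radius
$R+1$, and set $\varphi(x,y):=\Phi(x,y)+w(x)$. Then
$\inf_{Q_5}(u-\varphi)\le-1$, while $u-\varphi\ge2$ outside $B_{R+1}$. So
$u-\varphi$ attains a global minimum $\ell<0$ at some
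$X_0=(x_0,y_0)\in B_{R+1}$. The function $h:=u-\varphi-\ell$ is nonnegative,
and $h\ge u-C$.

We use $\varphi+\ell$ as a test function in a small neighborhood $U$ of $X_0$.
The function $v$ in Definition~\ref{VISC} is then
$\Phi+w+\ell+h\mathbf 1_{\RN\setminus U}$. All the terms produced at $X_0$ by
the last summand are nonnegative, and we keep only the one in the variable $y$.
Using that $\MM^-$ is superadditive, and letting $U$ shrink to $X_0$, we obtain
$$1\ge\MM^-\Phi(X_0)+K\mathbf 1_F(x_0)-1
+2\lambda\int_{\R^m}\frac{h(x_0,y)}{|y-y_0|^{m+2s_0}}\dd y .$$
By Lemma~\ref{BARR}, this forces $X_0\in B_{1/2}$. Then $|y-y_0|<1$ whenever
$|y|<1/2$, and hence
$$K\mathbf 1_F(x_0)+2\lambda\int_{|y|<1/2}u(x_0,y)\dd y\le C_1,$$
where $C_1>0$ is universal and does not depend on $K$ or $M_1$. We choose
$K:=C_1+1$ and $M_1:=C_1/\lambda$. The first summand shows that $x_0\notin F$,
and the second that $x_0\in F$. This contradiction proves the claim.
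\end{proof}

It remains to perform a covering argument of Krylov--Safonov type.

\begin{proof}[Proof of Theorem~\ref{THM-W}]
We take $R_0:=R+3$. By rescaling and homogeneity, we may assume that $r=1$,
$\inf_{Q_1}u<1$ and $C_0\le1$. Proposition~\ref{MEAS}, rescaled, says that for
all $X\in Q_2$, $\rho\in(0,1]$ and $t\ge1$,
\begin{equation}\label{STEP}
\inf_{Q_{5\rho}(X)}u\le t\quad\Longrightarrow\quad
\big|\{u\le Mt\}\cap Q_\rho(X)\big|\ge\mu_0|Q_\rho| .
\end{equation}
Consider the closed sets $D_i:=\{u\le M^i\}$. For $X\in Q_2$, the ball $Q_5(X)$
meets $D_0$. By \eqref{STEP} and induction, $Q_{5^{1-i}}(X)$ meets $D_i$ for all
$i\ge0$.

For $i\ge1$, let $\Omega_i:=Q_{1+2^{1-i}}\setminus D_i$; these sets decrease
with $i$. Given $X\in\Omega_{i+1}$, let $4\rho$ be the $d$-distance from $X$ to
$D_i$. Then $0<\rho\le5^{1-i}/4\le2^{-i}$, so that
$Q_\rho(X)\subseteq\Omega_i$. Moreover $Q_{5\rho}(X)$ meets $D_i$, and
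\eqref{STEP} gives
$$\big|Q_\rho(X)\cap(\Omega_i\setminus\Omega_{i+1})\big|\ge\mu_0|Q_\rho| .$$
By Vitali's lemma, there is a countable disjoint family of such balls whose
five-fold enlargements cover $\Omega_{i+1}$. Since $|Q_{5\rho}|\le C|Q_\rho|$ by
\eqref{DOUB}, we infer that $|\Omega_{i+1}|\le C(|\Omega_i|-|\Omega_{i+1}|)$.
Thus $|\Omega_i|$ decays geometrically, at a universal rate. As
$\{u>M^i\}\cap Q_1\subseteq\Omega_i$, the theorem follows.
\end{proof}

\section{Interior regularity}\label{S4}

\subsection{H\"older regularity and proof of Theorem~\ref{THM-H}}
We start with two consequences of Theorem~\ref{THM-W} for subsolutions. Both
will be used again for Bellman equations.

\begin{lemma}\label{NEAR}
For every $\theta\in(0,1)$ there exists $\kappa=\kappa(\theta)\in(0,1)$,
depending only on $\theta$ and on universal constants, with the following
property. If $v\in C_b(\RN)$ satisfies
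$$\MM^+v\ge-\kappa\ \text{ in }Q_{R_0},\qquad
v\le1+\kappa(1+d)\ \text{ in }\RN,\qquad \sup_{Q_1}v\ge1-\kappa,$$
then $|\{v\le1-\theta\}\cap Q_1|\le\theta|Q_1|$.
\end{lemma}

\begin{proof}
Take $T\ge\|v\|_\infty/\kappa$ and $\omega:=2+\min\{d,T\}*\zeta_1$. By
\eqref{MOLL} with $\alpha=1$, we have $1+\min\{d,T\}\le\omega\le3+d$ and
$|\DD\omega|\le C$. Hence $u:=1+\kappa\omega-v$ is nonnegative,
$\inf_{Q_1}u\le5\kappa$, and $\MM^-u\le C\kappa$ in $Q_{R_0}$. Since $u>\theta$
wherever $v\le1-\theta$, Theorem~\ref{THM-W} bounds the measure in question by
$C(\kappa/\theta)^{\e_0}|Q_1|$. It suffices to take $\kappa$ small.
\end{proof}

We set $\kappa_0:=\kappa(1/4)$, we fix $\beta\in(0,\kappa_0]$ such that
$R_0^{-\beta}\ge1-\kappa_0$, and we let $r_i:=R_0^{-i}$ for $i\in\mathbb Z$.

\begin{lemma}\label{DECAY}
Let $l\ge0$ be an integer, and let $v\in C_b(\RN)$ satisfy
$\MM^+v\ge-\kappa_0$ in $Q_1$. Assume that $v\le r_i^\beta$ in $Q_{r_i}$ for all
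integers $i\le l$, and that $v\le r_l^\beta/2$ on at least half of
$Q_{r_{l+1}}$. Then $v\le r_{l+1}^\beta$ in $Q_{r_{l+1}}$.
\end{lemma}

\begin{proof}
Let $\tilde v$ be obtained from $r_l^{-\beta}v$ by rescaling $Q_{r_{l+1}}$ to
$Q_1$. Then $\MM^+\tilde v\ge-\kappa_0$ in $Q_{R_0}$, and
$\tilde v\le\max\{1,d\}^\beta\le1+\kappa_0d$ in $\RN$. Moreover
$\tilde v\le1/2$ on at least half of $Q_1$. By Lemma~\ref{NEAR}, necessarily
$\sup_{Q_1}\tilde v<1-\kappa_0\le R_0^{-\beta}$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM-H}]
We prove that, for any frame, if $\MM^+u\ge-C_0$ and $\MM^-u\le C_0$ in
$Q_r(X_0)$, then
\begin{equation}\label{HOLD}
|u(X)-u(X_0)|\le C\min\Big\{1,\frac{d(X-X_0)}r\Big\}^\beta
\big(\|u\|_\infty+r^2C_0\big)\qquad\text{for all }X\in\RN .
\end{equation}
We may assume that the frame is normalized, $Q_r(X_0)=Q_1$,
$\|u\|_\infty\le1/2$ and $C_0\le\kappa_0$. It is then enough to show that the
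oscillation of $u$ in $Q_{r_i}$ is at most $r_i^\beta$ for every $i$. This is
clear for $i\le0$. Suppose that it holds for all $i\le l$, with $l\ge0$. The
two functions $u-\inf_{Q_{r_l}}u$ and $\sup_{Q_{r_l}}u-u$ add up to at most
$r_l^\beta$. So one of them satisfies all the assumptions of Lemma~\ref{DECAY},
and the bound follows for $i=l+1$. This proves \eqref{HOLD}.

For the frame associated with $V_1,\dots,V_J$, there are $r$ and $C'$, depending
also on these subspaces, such that $Q_r\subseteq B_{1/2}$ and
$d(X)\le C'|X|^{s_*}$ for $|X|\le1$. Hence \eqref{HOLD} gives the first
assertion, with $\bar\beta:=s_*\beta$. The second one follows by letting
$r\to\infty$ in \eqref{HOLD}.
\end{proof}

\subsection{Global estimates for Bellman equations and proof of Theorem~\ref{THM-EX}}
For $\alpha\in(0,1)$, let $\XX^\alpha$ be the space of the functions
$u\in C_b(\RN)$ such that $\sup_{r>0}\|\DD u_r\|_\alpha<\infty$. It contains
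$C_b^3(\RN)$. If $u\in\XX^\alpha$, the identity
$(\DD u_r)_\rho=(\DD u_\rho)_r$ shows that $\DD u_r$ converges uniformly as
$r\to0$. We call the limit $\DD u$, so that $\DD u_r=(\DD u)_r$, and we set
$$\|u\|_{\XX^\alpha}:=\|u\|_\infty+\|\DD u\|_\alpha .$$

This notation agrees with the classical one. Indeed, by \eqref{DSIG}, for
$0\le j\le J$ the functions $(-\Delta_z)^{s_j}[u_r(X+\sigma_jz)]$ are bounded in
$C^{s_j\alpha}(\R^{n_j})$, uniformly in $r$ and $X$. By the Schauder estimates
for the Laplacian and the fractional Laplacian (see~\cite{GT}
and~\cite[Proposition 2.8]{Si07}), the functions $z\mapsto u_r(X+\sigma_jz)$ are
bounded in $C^{2s_j+\e}(\R^{n_j})$ for some $\e>0$. So the same is true of $u$,
and the components of $\DD u$ are given by their pointwise formulas. By
mollification and stability, pointwise inequalities for functions in
$\XX^\alpha$ also hold in the viscosity sense, and \eqref{DIFF} holds for
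$w\in\XX^\alpha$.

For $u\in\XX^\alpha$ and $r>0$ we have the interpolation inequalities
\begin{equation}\label{INT}
\|\DD u\|_\infty\le r^\alpha[\DD u]_\alpha+Cr^{-2}\|u\|_\infty,\qquad
[u]_1\le C\big(r\|\DD u\|_\infty+r^{-1}\|u\|_\infty\big).
\end{equation}
The first follows from \eqref{MOLL}. For the second we may assume that $u$ is
smooth, and apply \eqref{GRAD} to the identity
$u=e^{r^2L_0}u-\int_0^{r^2}e^{tL_0}L_0u\dd t$.

We also record a compactness property: \emph{a bounded sequence $u^i$ in
$\XX^\alpha$ has a subsequence such that $u^i\to u$ and $\DD u^i\to\DD u$
locally uniformly, for some $u\in\XX^\alpha$.} Indeed, a subsequence of $u^i$
converges by \eqref{INT} and the Arzel\`a--Ascoli theorem. For fixed $r$, we
then have $\DD u^i_r\to\DD u_r$ locally uniformly, while
$\|\DD u^i-\DD u^i_r\|_\infty\le r^\alpha[\DD u^i]_\alpha$.

The main step is the following a priori estimate.

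\begin{proposition}\label{GLOB}
There exists a universal $\alpha_0\in(0,\beta]$ with the following property. If
$\alpha\in(0,\alpha_0]$, $\II$ is as in \eqref{BELL}, and $u\in\XX^\alpha$
solves $\II u=0$ in $\RN$, then
$$[\DD u]_\alpha\le C_\alpha\sup_\gamma\,[f_\gamma]_\alpha ,$$
where $C_\alpha$ depends only on $\alpha$ and on universal constants.
\end{proposition}

\begin{proof}
Let $c:=\lambda/(4\Lambda)\le1/4$, and fix $l\ge1$ with $r_l^\beta<c/2$. We set
$$\theta:=\min\Big\{\frac c4,\frac{r_l^{N/s_*}}2\Big\},\qquad
\kappa:=\min\Big\{\frac{\kappa(\theta)}2,\kappa_0,\theta\Big\},\qquad
\alpha_0:=\min\{\beta,\kappa\}.$$
By \eqref{DOUB}, $\theta|Q_1|\le|Q_{r_l}|/2$ for every frame.

Let $S:=\sup_{L\in\mathfrak L_0}[Lu]_\alpha$, so that $[\DD u]_\alpha\le2S$ by
\eqref{LATT}. We suppose that $\sup_\gamma[f_\gamma]_\alpha<\e S$, and we show
that this is impossible if $\e$ is small, depending on $\alpha$.

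Choose $L\in\mathfrak L_0$ and two points at which the H\"older quotient of $Lu$
exceeds $(1-\kappa)S$. We rescale so that their distance becomes $1$, we
multiply $u$ and $f_\gamma$ by a constant so that $S$ becomes $1$, and we replace
$u$ by $u_r$ with $r$ very small. In this way we obtain
$u\in C_b^\infty(\RN)$ and $X_0\in\partial Q_1$ such that
$$S\le1,\qquad[f_\gamma]_\alpha\le\e,\qquad|\II u|\le\e\ \text{ in }\RN,\qquad
Lu(X_0)-Lu(0)>1-\kappa .$$
Let $\hat L:=L_0-L\in\mathfrak L_0$, and define
$$\xi:=\DD u-\DD u(0),\qquad w:=\langle L,\xi\rangle,\qquad
\hat w:=\langle\hat L,\xi\rangle .$$
By \eqref{LATT}, both $w$ and $\hat w$ are at most $|\xi_+|\le d^\alpha$.

We first approximate these functions by subsolutions. For $\tau\in(0,1]$, let
$$w^\tau:=\frac{e^{\tau L}u-u}\tau-Lu(0)=\frac1\tau\int_0^\tau e^{tL}w\dd t,$$
and define $\hat w^\tau$ in the same way from $\hat L$. By \eqref{SEMI}, we can
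fix $\tau$, depending on $\alpha$, such that
$$|w^\tau-w|\le\kappa\qquad\text{and}\qquad|\hat w^\tau-\hat w|\le\kappa .$$
For every $\gamma$ we have $L_\gamma u+f_\gamma\ge-\e$. Applying $e^{\tau L}$
and using \eqref{SEMI} for $f_\gamma$, we get $\II(e^{\tau L}u)\ge-C\e$. Hence
$$\MM^+w^\tau\ge\frac{\II(e^{\tau L}u)-\II u}\tau\ge-\frac{C\e}\tau,$$
and the same holds for $\hat w^\tau$. We now require that $C\e/\tau\le\kappa$
and $3\e\le\lambda/8$.

Since $w^\tau\le d^\alpha+\kappa\le1+\kappa(1+d)$ and
$\sup_{Q_1}w^\tau\ge1-2\kappa$, Lemma~\ref{NEAR} provides a set
$E\subseteq Q_1$ with $|Q_1\setminus E|\le\theta|Q_1|$ on which
$w^\tau>1-\theta$. Thus, on $E$,
$$1\ge|\xi_+|\ge w\ge1-2\theta\ge7/8 .$$
On the other hand, by \eqref{LATT}, for $X\in Q_1$ we have
$$\lambda|\xi_+(X)|-\Lambda|\xi_-(X)|\le\II u(X)-\II u(0)+\e\le3\e .$$
Therefore $|\xi_-|\ge3c$ on $E$, and so
$$\hat w^\tau\le\hat w+\kappa=|\xi_+|-|\xi_-|-w+\kappa
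\le3\theta-3c\le-2c\qquad\text{on }E.$$

Finally, consider $v:=c+\hat w^\tau/2$. We have $\MM^+v\ge-\kappa_0$ and
$v\le\max\{1,d\}^\beta$ in $\RN$. Moreover $v\le0$ on $E$, which covers at least
half of each of the balls $Q_{r_1},\dots,Q_{r_l}$. Applying Lemma~\ref{DECAY}
$l$ times, we find $v(0)\le r_l^\beta<c/2$. However $\hat w(0)=0$, so that
$v(0)\ge c-\kappa/2>c/2$. This contradiction ends the proof.
\end{proof}

From now on $\alpha\in(0,\alpha_0]$ is fixed, and $C$ may depend on it. We need
a simple maximum principle.

\begin{lemma}\label{MP}
Let $\mu>0$ and $b\in\R$. If $w\in C_b(\RN)$ satisfies $\MM^+w\ge\mu w-b$ in
$\RN$, then $\mu w\le b$.
\end{lemma}

\begin{proof}
Fix $\psi\in C_c^\infty(\RN)$ with $0\le\psi\le1=\psi(0)$. Given $\e>0$, pick
$X_1$ with $w(X_1)>\sup w-\e$. Then $w+\e\psi(\cdot-X_1)$ attains its maximum at
a point $X_2$, and $w(X_2)\ge\sup w-\e$. Testing at $X_2$ gives
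$\mu w(X_2)-b\le C\e$, and we let $\e\to0$.
\end{proof}

\begin{proposition}\label{SOLV}
For all $\mu>0$ and $g\in\CC^\alpha(\RN)$ there exists a unique
$w\in\XX^\alpha$ such that $\mu w-\II w=g$ in $\RN$.
\end{proposition}

\begin{proof}
For $t\in[0,1]$, the operator $\II_t:=(1-t)\lambda L_0+t\II$ is of the form
\eqref{BELL}. By Lemma~\ref{MP}, the equation $\mu w-\II_tw=g$ has at most one
solution in $\XX^\alpha$, and this satisfies
$\mu\|w\|_\infty\le\|g\|_\infty+C_0$. We apply Proposition~\ref{GLOB} with
$tf_\gamma+g-\mu w$ in place of $f_\gamma$, and we absorb $\mu[w]_\alpha$ by
means of \eqref{INT}. This yields
\begin{equation}\label{APR}
\|w\|_{\XX^\alpha}\le C_\mu\big(\|g\|_\alpha+C_0\big),
\end{equation}
with $C_\mu$ independent of $t$.

For $t=0$, the smooth function
$\int_0^\infty e^{-\mu\tau}e^{\lambda\tau L_0}g_r\dd\tau$ solves the equation
with datum $g_r$. By \eqref{APR} and compactness, we can let $r\to0$ and solve
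it with datum $g$.

Assume now that, for some $t<1$, the equation with datum $h$ has a solution
$w[h]\in\XX^\alpha$ for every $h\in\CC^\alpha(\RN)$. For $\tau\in(0,1-t]$,
consider the map
$$h\mapsto g+\tau\big(\II w[h]-\lambda L_0w[h]\big)$$
on the set $\{\|h\|_\alpha\le2\|g\|_\alpha+C_0\}$, which is convex and compact
for the topology of locally uniform convergence. By \eqref{APR}, the map sends
this set into itself whenever $\tau\le\tau_0$, with $\tau_0>0$ independent of
$t$ and $g$. It is continuous, by compactness and uniqueness. The
Schauder--Tychonoff theorem gives a fixed point $h$, and then
$\mu w[h]-\II_{t+\tau}w[h]=g$. After finitely many steps we reach $t=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM-EX}]
Proposition~\ref{SOLV} with $g=0$ gives a solution $w\in\XX^\alpha$. If
$u\in C_b(\RN)$ is any viscosity solution, then
$\MM^-(w-u)\le\mu(w-u)\le\MM^+(w-u)$, as in \eqref{DIFF}. Lemma~\ref{MP},
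applied to $\pm(w-u)$, shows that $u=w$.
\end{proof}

\subsection{Local estimates and proof of Theorem~\ref{THM-EK}}
We first localize Proposition~\ref{GLOB}. For $i\ge0$ let
$\rho_i:=3/4-2^{-i-3}$. We choose smooth functions $0\le\chi_i\le1$, equal to
$1$ in $Q_{\rho_i}$ and supported in $Q_{(\rho_i+\rho_{i+1})/2}$. By
\eqref{NORM}, we can arrange that $\|\chi_i\|_{C^3}\le C^{i+1}$. Also, the
Euclidean distance between the support of $\chi_i$ and $\{\chi_{i+1}\ne1\}$ is
at least $C^{-i-1}$.

\begin{lemma}\label{LOC}
If $u\in\XX^\alpha$, then $\chi_0u\in\XX^\alpha$ and
$$\|\chi_0u\|_{\XX^\alpha}\le C\,\Gamma,\qquad\text{where }\
\Gamma:=\|u\|_\alpha+\|\II u\|_{\CC^\alpha(Q_{3/4})}+C_0 .$$
\end{lemma}

\begin{proof}
For $\chi,v\in C_b^\infty(\RN)$, let $\RR(\chi,v):=\DD(\chi v)-\chi\DD v$.
Writing $\delta_hv:=v(\cdot+h)-v$, we have
$$\delta_h^2(\chi v)-\chi\,\delta_h^2v
=v\,\delta_h^2\chi+\delta_h\chi\,\delta_hv+\delta_{-h}\chi\,\delta_{-h}v .$$
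By \eqref{DSIG}, $|\delta_{\sigma_jz}v|\le[v]_1|z|^{s_j}$. If $s_j=1$, this gives
$|\sigma_j^T\nabla v|\le[v]_1$. If $s_j<1$, it makes the last two terms
integrable against the kernel near $z=0$, because $1+s_j>2s_j$. Hence
$$\|\RR(\chi,v)\|_\infty\le C\|\chi\|_{C^2}\big(\|v\|_\infty+[v]_1\big).$$
We apply this also to the two terms of
$\delta_h\RR(\chi,v)=\RR(\delta_h\chi,v(\cdot+h))+\RR(\chi,\delta_hv)$, and we
use \eqref{INT} for $v$ and for $\delta_hv$. We obtain, for every $r\in(0,1]$,
\begin{equation}\label{COMM}
\|\RR(\chi,v)\|_\alpha\le C\|\chi\|_{C^3}
\big(r\|\DD v\|_\alpha+r^{-1}\|v\|_\alpha\big).
\end{equation}
By mollification and compactness, for every $v\in\XX^\alpha$ we have
$\chi v\in\XX^\alpha$, and \eqref{COMM} holds.

Let $v^i:=\chi_iu$ and $N_i:=\|\DD v^i\|_\alpha$. By \eqref{COMM} and
\eqref{INT}, $N_i\le C^{i+1}\|u\|_{\XX^\alpha}$. Define
$$f^i_\gamma:=\chi_i(f_\gamma-\II u)+\chi_iL_\gamma(u-v^{i+1})
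-\big\langle L_\gamma,\RR(\chi_i,v^{i+1})\big\rangle .$$
Since $v^i=\chi_iv^{i+1}$, we have
$L_\gamma v^i+f^i_\gamma=\chi_i(L_\gamma u+f_\gamma-\II u)$, and therefore
$$\inf_\gamma\big(L_\gamma v^i+f^i_\gamma\big)=0\qquad\text{in }\RN .$$
The second term in $f_\gamma^i$ only involves jumps with $|z|\ge C^{-i-1}$, so
its $\CC^\alpha$ norm is at most $C^{i+1}\|u\|_\alpha$. Proposition~\ref{GLOB},
\eqref{INT} and \eqref{COMM} now give a constant $\Theta\ge2$, depending only on
$\alpha$ and on universal constants, such that
$$N_i\le\Theta^{i+1}\big(rN_{i+1}+r^{-1}\Gamma\big)\quad\text{for all }r\in(0,1],
\qquad\text{and}\qquad N_i\le\Theta^{i+1}\|u\|_{\XX^\alpha}.$$
Let $\vartheta:=1/(2\Theta^2)$. The choice $r:=\vartheta\,\Theta^{-i-1}$ yields
$N_i\le\vartheta N_{i+1}+\vartheta^{-1}\Theta^{2i+2}\Gamma$. Since
$\vartheta^iN_i\to0$, by iterating we conclude that
$N_0\le2\vartheta^{-1}\Theta^2\,\Gamma$.
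\end{proof}

We are now in a position to treat viscosity solutions.

\begin{proof}[Proof of Theorem~\ref{THM-EK}]
We may assume that $\|u\|_\alpha+C_0\le1$. For $r\in(0,1/32)$, we set
$\mu:=r^{-2}$. By Proposition~\ref{SOLV} there is $w\in\XX^\alpha$, depending on
$r$, such that
$$\II w=\mu v\quad\text{in }\RN,\qquad\text{where }v:=w-u .$$
We shall check that Lemma~\ref{LOC} applies to $w$ uniformly in $r$.

For every $h\in\RN$ we have
$\MM^+(\delta_hw)\ge\mu\,\delta_hw-(\mu+1)d(h)^\alpha$. Moreover, \eqref{MOLL}
gives $|\II u_r|+\mu|u-u_r|\le Cr^{\alpha-2}$, and hence
$$\MM^+\big(\pm(w-u_r)\big)\ge\pm\mu(w-u_r)-Cr^{\alpha-2}.$$
From these inequalities and Lemma~\ref{MP} we deduce that
\begin{equation}\label{Y1}
\|w\|_\alpha\le C\qquad\text{and}\qquad\|v\|_\infty\le Cr^\alpha .
\end{equation}

Inside $Q_1$ the function $v$ is much smaller. Indeed, by \eqref{DIFF},
\begin{equation}\label{Y2}
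\MM^-v\le\mu v\le\MM^+v\qquad\text{in }Q_1 .
\end{equation}
Let $0\le\omega\le1$ be smooth, with $\omega=0$ in $Q_{7/8}$, $\omega=1$ outside
$Q_{15/16}$, and $\MM^+\omega\le C_2$ for a universal $C_2>0$. Put
$b:=\|v\|_\infty(\omega+C_2/\mu)$. If $v-b$ were positive somewhere, it would
attain a positive global maximum at a point of $Q_{15/16}$. At that point
\eqref{Y2} would give $\mu v\le\MM^+b\le\mu b$, which is absurd. The same
argument applies to $-v$, and so
\begin{equation}\label{Y3}
|v|\le Cr^{2+\alpha}\qquad\text{in }Q_{7/8}.
\end{equation}

Let now $0\le\chi\le1$ be continuous, equal to $1$ in $Q_{13/16}$ and supported
in $Q_{7/8}$. By \eqref{Y1}, \eqref{Y2} and \eqref{Y3}, we have
$\|\chi v\|_\infty\le Cr^{2+\alpha}$ and
$$\MM^+(\chi v)\ge-Cr^\alpha,\qquad\MM^-(\chi v)\le Cr^\alpha
\qquad\text{in }Q_{25/32}.$$
We apply \eqref{HOLD} to $\chi v$ in the balls $Q_r(X_0)$ with
$X_0\in Q_{3/4}$. Since $\alpha\le\beta$, we find that
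$|v(X)-v(X_0)|\le Cr^2d(X-X_0)^\alpha$ for all $X,X_0\in Q_{3/4}$. Recalling
that $\II w=r^{-2}v$, we have proved that
\begin{equation}\label{Y4}
\|\II w\|_{\CC^\alpha(Q_{3/4})}\le C\qquad\text{and}\qquad
\|\II w\|_{L^\infty(Q_{3/4})}\le Cr^\alpha .
\end{equation}

By \eqref{Y1}, \eqref{Y4} and Lemma~\ref{LOC}, $\|\chi_0w\|_{\XX^\alpha}\le C$.
As $r\to0$, the functions $w$ converge uniformly to $u$. By compactness,
$\|\chi_0u\|_{\XX^\alpha}\le C$ and $\DD(\chi_0w)\to\DD(\chi_0u)$ locally
uniformly. Furthermore, $1-\chi_0$ vanishes in $Q_{5/8}$. Hence, in $Q_{1/2}$,
the function $\DD((1-\chi_0)u)$ is classically defined, has $\CC^\alpha$ norm at
most $C$, and is the uniform limit of $\DD((1-\chi_0)w)$. Adding the two parts,
we obtain $\|\DD u\|_{\CC^\alpha(Q_{1/2})}\le C$, which is the desired estimate.
Finally, the second bound in \eqref{Y4} shows that $\II u=0$ pointwise in
$Q_{1/2}$.
\end{proof}

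\end{document}
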